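\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\m}{\mathfrak M_1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\hks}{h_{\mathrm{KS}}}

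\title{Process Level Large Deviations for\\ Weighted Non-Crossing Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a large deviations principle for the entire local structure of a random non-crossing partition whose blocks carry arbitrary non-negative weights. The entropy term in the rate function is the Kolmogorov--Sinai entropy of the rotation, counted with a factor $1/2$ on limiting configurations that have two contours. The Kreweras complement may be weighted as well. The principle then holds unless both weight sequences are superexponential, in which case it can fail. We deduce the large deviations of the block sizes, including the effect of condensation, and a formula for the maximum of the support of a free multiplicative convolution.
\end{abstract}

\section{Introduction}

This paper concerns the exponentially unlikely forms that a large random \emph{non-crossing partition} can take. A partition of $\underline n=\{1,\ldots,n\}$ is non-crossing if, with the points placed in order on a circle, the convex hulls of its blocks are disjoint \cite{Kreweras}. We write $\NC(n)$ for the set of these partitions. J.~\textsc{Ortmann} \cite{Ortmann} studied the large deviations of the empirical law
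\[
\lambda_n=\frac1{|\pi|}\sum_{B\in\pi}\delta_{|B|}
\]
of the block sizes of a uniformly distributed $\pi\in\NC(n)$. We replace the uniform law by arbitrary weights, and the block sizes by all local statistics at once.

Let $w^\bullet$ and $w^\circ$ be non-negative sequences indexed by $\N=\{1,2,\ldots\}$, and let $\Kr(\pi)$ be the Kreweras complement of $\pi$. Put
\[
W(\pi)=\prod_{B\in\pi}w^\bullet_{|B|}\prod_{B\in\Kr(\pi)}w^\circ_{|B|},\qquad
Z_n=\sum_{\pi\in\NC(n)}W(\pi),\qquad \P_n(\pi)=\frac{W(\pi)}{Z_n}.
\]
For $w^\circ\equiv1$ these are the \emph{simply generated} partitions of \textsc{Kortchemski--Marzouk} \cite{KM}, who proved laws of large numbers and central limit theorems for the block sizes. Their work builds on the theory of simply generated trees surveyed by \textsc{Janson} \cite{Janson}.

The closest earlier large deviations result is that of \textsc{Dembo--M\"orters--Sheffield} \cite{DMS} on conditioned multitype Galton--Watson trees. They obtain a process level principle when the offspring numbers are bounded, and a one-generation principle when all exponential moments are finite. Other one-generation results are in \textsc{Bakhtin--Heitsch} \cite{BH} and \textsc{Doku-Amponsah} \cite{Doku}. For sparse random graphs, large deviations in the local topology were established by \textsc{Bordenave--Caputo} \cite{BC}.

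A binary tree encoding brings uniform partitions close to the setting of \cite{DMS}. General weights, however, are not a continuous perturbation of the uniform case. They may vanish or oscillate, and a positive fraction of the points may condense into large blocks at finite cost. We impose no regularity or moment condition on them.

\subsection*{Statement of Results}

The blocks of $\pi$ and of $\Kr(\pi)$ are the black and the white vertices of a plane tree whose edges are the points of $\underline n$. In Section~\ref{Sec:Trees} we embed these trees in a compact space $\cT$ of finite or infinite trees with a root edge, carrying the local topology. Our object of study is the empirical measure
\[
L_n=L(\pi)=\frac1n\sum_{i=1}^n\delta_{(\pi,i)}\in\m(\cT),
\]
where $(\pi,i)$ is the tree rooted at $i$, and $\m$ denotes probability measures with the weak topology.

Let $d_\bullet,d_\circ\in\N\cup\{\infty\}$ be the degrees of the two ends of the root. Let $\cI$ be the set of laws on infinite trees that are invariant under re-rooting and satisfy the Euler relation
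\begin{equation}\label{Eq:Euler}
\int\Big(\frac1{d_\bullet}+\frac1{d_\circ}\Big)\dd\nu=1.
\end{equation}
The rotation $i\mapsto i+1$ extends to a homeomorphism $c$ of $\cT$, which moves the root along the contour of the tree. Under any $\nu\in\cI$ the number $\kappa$ of contours is $1$ or $2$ (Lemma~\ref{Lem:Structure}). We define the \emph{entropy} of $\nu\in\cI$ by
\begin{equation}\label{Eq:h}
h(\nu)=\hks\big(\nu|_{\{\kappa=1\}}\big)+\tfrac12\,\hks\big(\nu|_{\{\kappa=2\}}\big).
\end{equation}
Here $\hks$ is the Kolmogorov--Sinai entropy of $c$, extended to finite measures by homogeneity. For a colour $x\in\{\bullet,\circ\}$ put
\[
\psi_x(d)=\frac1d\log w^x_d,\qquad \psi_x(\infty)=\limsup_{d\to\infty}\psi_x(d),\qquad
\cE(\nu)=\int\big(\psi_\bullet(d_\bullet)+\psi_\circ(d_\circ)\big)\dd\nu .
\]

Throughout we assume that $\cN=\{n\colon Z_n>0\}$ is non-empty and that $w^\bullet_kw^\circ_l>0$ for some $k,l\ge2$ with $k+l\geq5$. This only excludes the trivial models in which every tree of positive weight is a star or a path. All large deviations principles (LDPs) have speed $n$ and are taken along $\cN$. Rate functions are lower semicontinuous, and $0\cdot(\pm\infty)=0$.

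\begin{thm}\label{Thm:Main}
\begin{enumerate}[(a)]
\item Suppose that $\psi_\bullet(\infty)<\infty$ and $\psi_\circ(\infty)<\infty$. Then $\frac1n\log Z_n$ converges to the finite number $\Phi^*=\max_{\cI}(h+\cE)$, and $(L_n)$ satisfies an LDP in $\m(\cT)$ with good convex rate function
\[
I(\nu)=\begin{cases}\Phi^*-h(\nu)-\cE(\nu)&\text{if }\nu\in\cI,\\ +\infty&\text{otherwise.}\end{cases}
\]
\item If exactly one of $\psi_\bullet(\infty),\psi_\circ(\infty)$ is $+\infty$, then $(L_n)$ satisfies an LDP whose rate function is zero at one measure $\nu^*$, described in Section~\ref{Sec:Super}, and infinite elsewhere.
\item There are weights with $\psi_\bullet(\infty)=\psi_\circ(\infty)=+\infty$ for which $(L_n)$ satisfies no LDP.
\end{enumerate}
\end{thm}

In particular the LDP holds for \emph{every} model of simply generated non-crossing partitions. That Kolmogorov--Sinai entropy governs process level large deviations goes back to \textsc{Donsker--Varadhan} \cite{DV}. The factor $1/2$ in \eqref{Eq:h} appears because the two contours run along opposite sides of the same infinite path, so that each of them sees the whole tree.

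For the block sizes we obtain the following. We write $m_1(\mu)$ for the mean of $\mu$, and $\eta(t)=-t\log t-(1-t)\log(1-t)$.

\begin{thm}\label{Thm:Blocks}
Let $w^\circ\equiv1$ and $\psi_\bullet(\infty)<\infty$. Then $(\lambda_n)$ satisfies an LDP in $\m(\N)$ with rate function
\[
J(\mu)=\Phi^*-\max_{0\le t\le 1/m_1(\mu)}\Big\{\eta(t)+t\sum_k\mu_k\log\frac{w^\bullet_k}{\mu_k}+\big(1-tm_1(\mu)\big)\psi_\bullet(\infty)\Big\}
\]
if $\mu$ is carried by $\{k\colon w^\bullet_k>0\}$, and $J(\mu)=\infty$ otherwise. Without the hypothesis on $\psi_\bullet(\infty)$ the LDP for $(\lambda_n)$ can fail.
\end{thm}

Here $t$ is the number of blocks per point, and $1-tm_1(\mu)$ is the fraction of points in large blocks. This fraction can be positive even for the uniform law, which leads to a correction of the rate function displayed in \cite{Ortmann}; see Example~\ref{Ex:Uniform}. Section~\ref{Sec:Blocks} also gives the joint LDP for the block sizes of $\pi$ and $\Kr(\pi)$, and Section~\ref{Sec:Edge} applies it to free probability.

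\section{Weighted Non-Crossing Partitions}\label{Sec:Trees}

In this section we construct the space $\cT$ and describe the measures in $\cI$. We then introduce some operations on trees that keep their weight positive.

\subsection{Partitions as Trees}

\begin{defn}
Let $a,b$ be permutations of a finite or countable set $E$. Form the graph whose black vertices are the orbits of $a$, whose white vertices are the orbits of $b$, and in which each $e\in E$ is an edge joining the two orbits that contain it. We denote by $\cT$ the set of isomorphism classes of quadruples $T=(E,a,b,o)$, with \emph{root} $o\in E$, for which this graph is a tree.
\end{defn}

We write $|T|=|E|$, and $(T,e)$ for $T$ re-rooted at $e$. Put $c=ab$. Walking around the tree, one traverses $e$ from black to white, then $be$ from white to black, then $ce$ from black to white, and so on. The orbits of $c$ in $E$ are called \emph{contours}, and $\kappa$ is their number.

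Given $\pi\in\NC(n)$, take $E=\underline n$ and $o=1$, let $a$ permute each block cyclically in increasing order, and let $ci=i+1 \pmod n$. The orbits of $b=a^{-1}c$ are then the blocks of $\Kr(\pi)$. This is a bijection from $\NC(n)$ to the trees with $n$ edges \cite{GJ,Biane}, and we identify the two sets.

The free group $\F$ on $a,b$ acts transitively on $E$, so $T$ is determined by the stabiliser of $o$. Let $\alpha_R(T)$ be the set of elements of this stabiliser of word length at most $R$, and let $B_R(e)=\{ge\colon|g|\le R\}$. A function of some $\alpha_R$ is called \emph{local}. We give $\cT$ the topology generated by the local functions. A cycle in the graph is witnessed by finitely many words, so $\cT$ is a closed subset of $\{0,1\}^\F$ and hence compact. The degrees $d_\bullet,d_\circ$ are continuous, and every finite tree is an isolated point.

We write $C_R$ for constants that depend only on $R$. In particular $|B_R(e)|\le C_R$.

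\begin{lem}\label{Lem:Perturb}
Let $T,T'$ share a finite set $F$ of edges. Suppose that, for all but $p$ edges $e\in F$, the edges $ae$ and $be$ lie in $F$ and are the same in $T$ and $T'$. Then $\alpha_R(T,e)=\alpha_R(T',e)$ for all but $C_Rp$ edges $e\in F$.
\end{lem}

\begin{proof}
By injectivity, the hypothesis holds for $a^{\pm1}$ and $b^{\pm1}$ together outside a set of at most $3p$ edges. If $B_R(e)$, computed in $T$, avoids this set, then words of length at most $R$ act on $e$ in the same way in both trees.
\end{proof}

\subsection{Invariant Measures}

The group $\F$ acts on $\cT$ by moving the root, and $\nu\in\m(\cT)$ is \emph{invariant} if this action preserves it. An invariant measure obeys the mass transport principle
\begin{equation}\label{Eq:MTP}
\int\sum_{e\in E}f(T,o,e)\dd\nu=\int\sum_{e\in E}f(T,e,o)\dd\nu
\end{equation}
for non-negative measurable functions $f$ of a tree with two marked edges. To see this, enumerate $\F$, classify pairs of edges by the first $g$ that maps one to the other, and use invariance under $g$.

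A tree with $n$ edges has $n+1$ vertices. So for an invariant law on $\NC(n)$ the integral in \eqref{Eq:Euler} equals $1+1/n$. It follows that every limit of such laws, with $n\to\infty$, lies in $\cI$.

Removing an edge splits a tree into two \emph{sides}. We call the edge a \emph{core edge} if both sides are infinite. The next lemma is a version, allowing infinite degrees, of the relation between mean degree and number of ends in \textsc{Aldous--Lyons} \cite{AL}.

\begin{lem}\label{Lem:Structure}
Let $\nu\in\cI$. Almost surely one of the following holds.
\begin{enumerate}[(i)]
\item There is no core edge, at most one vertex has infinite degree, and $\kappa=1$.
\item All degrees are finite, the core edges form a bi-infinite path, and $\kappa=2$. Each contour contains infinitely many core edges $e$, and for these $ae$ lies on the other contour.
\end{enumerate}
In particular all contours are infinite.
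\end{lem}

\begin{proof}
Let $y$ be a vertex of finite degree. Since the tree is infinite, $y$ lies in the finite side of at most one incident edge. If there is such an edge, then $y$ meets no core edge, and we let $y$ give mass $1$ to that edge. If there is none, then $y$ meets at least two core edges, and we let it share mass $1$ equally among them.

Every non-core edge receives exactly $1$, and every core edge receives at most $\frac12+\frac12$. Regard the mass of $y$ as supplied in equal parts by its incident edges. By \eqref{Eq:MTP} and \eqref{Eq:Euler} the root then receives mass $1$ on average. So almost surely each end of each core edge has finite degree and meets exactly two core edges. The core is connected, and is therefore empty or a bi-infinite path. In the second case all other edges belong to finite trees hanging on this path. An edge between two vertices of infinite degree would be a core edge, which gives the statements on degrees.

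A walk around the tree that enters a finite side traverses every edge of it in both directions and then returns. In case (i) each edge is thus traversed in both directions by the same walk, so by connectedness there is only one walk. In case (ii) there are two walks, one along each side of the path. They traverse each core edge in opposite directions.
\end{proof}

Let $\kappa_R$ be the number of contours that meet $B_R(o)$, so that $\kappa_R\uparrow\kappa$. For $\nu\in\cI$ put
\[
\theta=\int\kappa^{-1}\dd\nu,\qquad \dd\bar\nu=\theta^{-1}\kappa^{-1}\dd\nu .
\]
The probability measure $\bar\nu$ is invariant. We write $H$ for Shannon entropy, and $H_{R,N}$ for the entropy of $(\alpha_R(T,c^io))_{0\le i<N}$ under $\bar\nu$. We use three standard facts \cite{Walters}: $H_{R,N}/N$ decreases to a limit $h_R$; the $h_R$ increase to $\hks(\bar\nu)$, because the $\alpha_R$ generate the Borel sets; and $\hks$ is affine. Hence $h$ is affine on $\cI$ and
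\begin{equation}\label{Eq:hR}
h(\nu)=\theta\,\hks(\bar\nu)=\theta\sup_Rh_R .
\end{equation}

\subsection{Surgery}

A \emph{fragment} is a finite bicoloured plane tree whose vertices may carry additional half-edges, called \emph{stubs}. A stub has the colour of its vertex and counts towards its degree. The weight of a fragment is the product of $w^x_d$ over its vertices, where $x$ is the colour and $d$ the degree. Stubs of opposite colours on two fragments can be joined to form an edge.

\begin{lem}\label{Lem:Fragment}
There is a constant $C$ with the following property. For every word of length $p\ge1$ in $\{\bullet,\circ\}$ there is a fragment with at most $Cp$ edges and weight at least $e^{-Cp}$ whose stubs, read in cyclic order, spell that word.
\end{lem}

\begin{proof}
Cutting an edge in a tree of positive weight gives two fragments with one stub each, of opposite colours. We call them caps. By symmetry we may assume that $w^\bullet_kw^\circ_l>0$ with $k\ge3$ and $l\ge2$.

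Take a path in which $p$ black vertices alternate with $p-1$ white ones, and add stubs so that their degrees become $k$ and $l$. Select one stub at each black vertex, always on the same side of the path. Where the word requires a white stub, join a white vertex of degree $l$ to the selected stub and select one of its free stubs instead. Close all unselected stubs with caps.
\end{proof}

Fix such a fragment $X$ with two stubs of each colour. Given finite trees $T$ and $T'$, cut both root edges and join the four halves to $X$ in a fixed manner. Root the result at a fixed one of the four joins and call it $T*T'$. This tree determines $T$ and $T'$, and for some constant $n_0$,
\begin{equation}\label{Eq:Glue}
|T*T'|=|T|+|T'|+n_0,\qquad W(T*T')=W(X)W(T)W(T').
\end{equation}

\begin{lem}\label{Lem:Pad}
There is a constant $C$ such that $Z_n\ge e^{-Cn}$ for all $n\in\cN$, and such that $n-n'-n_0\in\cN$ whenever $n,n'\in\cN$ and $n-n'\ge C$.
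\end{lem}

\begin{proof}
By \eqref{Eq:Glue} the set $\cN+n_0$ is a subsemigroup of $\N$. It is therefore finitely generated, and gluing trees whose sizes correspond to the generators gives the first claim. It also contains all large multiples of its greatest common divisor. Since $n-n'=(n+n_0)-(n'+n_0)$ is such a multiple, the second claim follows.
\end{proof}

\section{Process Level Entropy}\label{Sec:Entropy}

We now show that $h(\nu)$ is the exponential growth rate of the number of partitions whose local structure is close to $\nu$. The weights play no part in this section.

\subsection{The Upper Bound}

We describe a tree by recording what is seen along its contour. Where the contour passes the same place twice at distant times, one passage can be left out. Averaging over the choice of the first or the second passage produces the factor $1/2$.

\begin{prop}\label{Prop:EntUpper}
Let $\nu_j$ be invariant laws on $\NC(n_j)$, where $n_j\to\infty$ and $\nu_j\to\nu$. Then $\nu\in\cI$ and
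\[
\limsup_{j\to\infty}H(\nu_j)/n_j\le h(\nu).
\]
\end{prop}

\begin{proof}
We have already seen that $\nu\in\cI$. Fix positive integers $R$, $N$ and $M\ge N$.

\emph{Step 1: two codes.} Let $T\in\NC(n)$. Give the edge $i\in\underline n$ the \emph{label} $\xi_i=\alpha_{3R}(T,i)$, which takes values in a finite set $\cA$. For $|g|\le R$ the label $\xi_i$ tells us whether a given end of $gi$ has degree at most $R$, and if so what this degree is.

Call $i$ and $i'$ \emph{linked} if $i'\in B_R(i)$ and $|i-i'|>M$. This relation is symmetric. Divide $\underline n$ into consecutive \emph{windows} of length $N$ and a remainder of fewer than $N$ edges. A window is \emph{late} if one of its edges is linked to a smaller edge and none is linked to a larger edge. It is \emph{early} if the same holds with smaller and larger interchanged. Let $Q$ be the set of edges that lie in an early or late window but are not linked to any edge.

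The \emph{forward code} of $T$ consists of:
\begin{itemize}
\item a blank symbol for each late window, and the labels of all edges outside late windows;
\item an array $z=(z_x(i))$ with $2n$ entries. The entry $z_x(i)$ is the degree of the end of $i$ of colour $x$, provided that $i$ is the smallest edge at this vertex and that either $i\in Q$ or the degree exceeds $R$. Otherwise $z_x(i)=0$.
\end{itemize}

We claim that this code determines $T$. The walk around $T$ visits the black end of $1$, the white end of $1$, the black end of $2$, and so on. We can rebuild $T$ along this walk if we can find the degree of each vertex $y$ when it is first reached. Suppose that this happens when $y$ is visited as the end of $i$ of colour $x$. Then $i$ is the smallest edge at $y$.

If $z_x(i)\ne0$ we are done. Otherwise $y$ has degree at most $R$ and $i\notin Q$. If $i$ is not in a late window, the degree can be read from $\xi_i$. In the remaining case $i$ is linked to some $i'<i$. As $i'$ is linked to a larger edge, it is not in a late window, so $\xi_{i'}$ is part of the code. Let $e$ be the edge by which the walk has just reached $y$. A shortest word leading from $i'$ to $i$ passes through $e$, and until then it turns only around vertices already visited. So within the part already rebuilt we can find an edge $i'$ with recorded label and a word $g$ with $|g|\le R$ and $gi'=e$. Any such pair gives the degree of $y$. This proves the claim.

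The \emph{backward code} is defined with early in place of late and largest in place of smallest. It determines $T$ by the same argument, applied to the reversed walk.

\emph{Step 2: the entropy of the codes.} Let $T$ have law $\nu_j$ and write $n=n_j$. Let $q$ be the average of the uniform law on $\cA^N$ and the law under $\bar\nu$ of $(\alpha_{3R}(\cdot,c^io))_{0\le i<N}$. Let $\ell$ be the local function obtained by evaluating $-\log q$ at this word. Then
\begin{equation}\label{Eq:ell}
0\le\ell\le\log2+N\log|\cA|,\qquad \int\ell\dd\bar\nu\le\log2+H_{3R,N}.
\end{equation}
Let $V$ be a window with first edge $v$. Compare the law of its entry in the forward code with the law giving mass $\frac12$ to the blank and $\frac12q$ to the words. By Gibbs' inequality the entry has entropy at most $\log2+\E[\ell(T,v)\one\{V\text{ is not late}\}]$. The average of this bound and its backward analogue is
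\begin{equation}\label{Eq:Window}
\log2+\E\Big[\ell(T,v)\big(1-\tfrac12\one\{V\text{ is early or late}\}\big)\Big].
\end{equation}

The entries of $z$ sum to at most $2n$, and at most $2|Q|+2n/R$ of them are non-zero. A non-negative integer random variable with mean at most $1$, which is non-zero with probability at most $\delta\le\frac12$, has entropy at most
\[
\gamma(\delta)=\eta(\delta)+\delta(1-\log\delta).
\]
By subadditivity and concavity of entropy, the array in either code has entropy at most $2n\,\gamma(\E|Q|/n+1/R)$, provided that the argument of $\gamma$ is at most $\frac12$. Step 4 shows that this is so for the parameters we use.

\emph{Step 3: local events.} In any tree put $\Gamma(e)=B_R(e)\setminus\{c^ke\colon|k|\le M\}$. We define two local events.
\begin{itemize}
\item $A_M$: the set $\bigcup_{0\le i<N}\Gamma(c^io)$ is non-empty, and any two of its elements are related by some $c^k$ with $|k|\le M$.
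\item $D_M$: the set $\Gamma(o)$ is empty, but $\Gamma(c^io)$ is non-empty for some $|i|<N$.
\end{itemize}
For all but $C_RM$ windows of $T$, the $R$-balls around their edges avoid the first $M$ and the last $M$ elements of $\underline n$. For $i$ in such a window, $\Gamma(i)$ is the set of edges linked to $i$. So every edge of $Q$ in such a window satisfies $D_M$.

Moreover, if $A_M$ holds at the first edge of such a window, then the edges linked to the window differ from each other by at most $M$. Two edges linked to it in opposite directions would differ by more than $2M-N\ge M$. Hence the window is early or late.

We now sum \eqref{Eq:Window} over the windows. Each $(T,i)$ has law $\nu_j$, and the remainder contributes bounded entropy. Therefore
\begin{equation}\label{Eq:Limsup}
\limsup_{j\to\infty}\frac{H(\nu_j)}{n_j}\le\frac1N\Big(\log2+\int\ell\,\big(1-\tfrac12\one_{A_M}\big)\dd\nu\Big)+2\gamma\Big(\nu(D_M)+\frac1R\Big).
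\end{equation}

\emph{Step 4: limits.} Let $M\to\infty$. Eventually $\Gamma(e)$ consists of the edges of $B_R(e)$ that are not on the contour of $e$. By Lemma~\ref{Lem:Structure} there is at most one other contour. Hence $\one_{A_M}\to\one_A$ almost surely, where
\[
A=\{\kappa_R(T,c^io)=2\text{ for some }0\le i<N\}.
\]
Also $\limsup_M\nu(D_M)\le\epsilon_R:=\nu(\kappa=2,\,\kappa_R=1)$, and $\epsilon_R\to0$ as $R\to\infty$.

Next let $N\to\infty$. By Lemma~\ref{Lem:Structure}(ii) the events $A$ increase to $\{\kappa=2\}$, up to a null set. We have $1-\frac12\one_A=\kappa^{-1}+\frac12\one_{\{\kappa=2\}\setminus A}$. So \eqref{Eq:ell} and \eqref{Eq:Limsup} give, for large $R$,
\[
\limsup_{j\to\infty}H(\nu_j)/n_j\le\theta h_{3R}+2\gamma(\epsilon_R+1/R).
\]
Letting $R\to\infty$ and using \eqref{Eq:hR} completes the proof.
\end{proof}

\subsection{The Lower Bound}

For the converse we cut finite pieces out of the infinite tree and juxtapose independent copies of them.

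\begin{prop}\label{Prop:EntLower}
For every $\nu\in\cI$ and every neighbourhood $G$ of $\nu$,
\[
\liminf_{n\to\infty}\frac1n\log\#\{T\in\NC(n)\colon L(T)\in G\}\ge h(\nu).
\]
In particular $h(\nu)\le\log4$.
\end{prop}

\begin{proof}
Let $T$ have law $\bar\nu$. For $R,N\ge1$ the set
\[
F=F_{R,N}=\bigcup_{0\le i<N}B_R(c^io)
\]
is a connected set of edges with $N\le|F|\le C_RN$. Let $S$ be the finite tree with edge set $F$, root $o$, and the cyclic orders induced by $T$. The maps $a,b$ of $S$ agree with those of $T$ whenever an edge and its image in $T$ both lie in $F$. Hence $S$ determines $\alpha_R(T,c^io)$ for $0\le i<N$, and
\begin{equation}\label{Eq:HS}
H(S)\ge H_{R,N}\ge Nh_R.
\end{equation}

Let $f$ be local. By \eqref{Eq:MTP},
\[
\E\sum_{e\in F}f(T,e)=\E\Big[f(T)\,\Big|\bigcup_{0\le i<N}c^{-i}B_R(o)\Big|\Big].
\]
Contours are infinite, so the cardinality on the right, divided by $N$, converges boundedly to $\kappa_R$. Thus
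\begin{equation}\label{Eq:Stat}
\lim_{N\to\infty}\frac1N\,\E\sum_{e\in F}f(T,e)=\int f\kappa_R\dd\bar\nu\ \xrightarrow[R\to\infty]{}\ \frac1\theta\int f\dd\nu .
\end{equation}
At most $2|F_{R+1,N}\setminus F_{R,N}|$ edges of $F$ are mapped out of $F$ by $a$ or $b$. By \eqref{Eq:Stat} with $f=1$, the mean of this number divided by $N$ tends to $2\int(\kappa_{R+1}-\kappa_R)\dd\bar\nu$, which vanishes as $R\to\infty$. Lemma~\ref{Lem:Perturb} now gives
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\Big|\frac{\E\sum_{e\in F}f(S,e)}{\E|S|}-\int f\dd\nu\Big|=0 .
\]

We may assume that $G$ consists of the measures whose integrals of finitely many local functions $f$ are within $\epsilon$ of those of $\nu$. Let $h'<h(\nu)$. By \eqref{Eq:hR}, \eqref{Eq:HS} and \eqref{Eq:Stat} we can choose $R$, and then $N$ as large as we like, so that the last error is below $\epsilon/3$ for each of these $f$ and
\[
H(S)-1-\log(C_RN)>h'\,\E|S|.
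\]

Fix a small $\delta>0$ and take $p=\lfloor(1-\delta)n/\E|S|\rfloor$ independent copies $S_1,\ldots,S_p$ of $S$. By the law of large numbers, for large $n$ the following hold together with probability at least $\frac12$:
\begin{itemize}
\item the total size lies in $[(1-2\delta)n,n]$;
\item for each $f$, its average over all edges of all the $S_i$ is within $\epsilon/2$ of $\int f\dd\nu$;
\item the observed sequence has probability at most $e^{-p(H(S)-1)}$.
\end{itemize}
So there are at least $\frac12e^{p(H(S)-1)}$ sequences with the first two properties.

For each of them, place the partitions $S_1,\ldots,S_p$ side by side and add singletons to obtain an element of $\NC(n)$. This leaves $a$ unchanged and alters $b$ at one edge of each $S_i$, and $p\le n/N$. By Lemma~\ref{Lem:Perturb} the empirical measure lies in $G$ if $N$ is large and $\delta$ is small. The resulting partition and the sizes $|S_i|$ determine the sequence, so each partition arises at most $(C_RN)^p$ times. The lower limit is therefore at least $(1-\delta)h'$. Finally, $\#\NC(n)\le4^n$.
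\end{proof}

\section{Large Deviations for $\NC(n)$}

We now put the weights back and prove Theorem~\ref{Thm:Main}. Until Section~\ref{Sec:Super} we assume that both $\psi_x(\infty)<\infty$. Let $\Phi=h+\cE$ on $\cI$ and $\Phi=-\infty$ elsewhere. Let $Z_n(G)$ be the total weight of the trees $T\in\NC(n)$ with $L(T)\in G$. Note that $\log W(T)=|T|\,\cE(L(T))$.

\subsection{The Upper Bound}

\begin{prop}\label{Prop:Upper}
For every $\nu\in\m(\cT)$ we have $\inf_G\limsup_n\frac1n\log Z_n(G)\le\Phi(\nu)$, where $G$ ranges over the neighbourhoods of $\nu$.
\end{prop}

\begin{proof}
Suppose that the left-hand side exceeds a real number $s$. Take closed convex neighbourhoods $G_j$ shrinking to $\nu$, and $n_j\to\infty$ with $\log Z_{n_j}(G_j)\ge sn_j$. Let $\nu_j$ be $\P_{n_j}$ conditioned on $\{L\in G_j\}$.

Since $W$ and $L$ do not depend on the root, $\nu_j$ is invariant. It therefore equals $\int L(T)\dd\nu_j(T)$, which lies in $G_j$. So $\nu_j\to\nu$, and
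\[
\log Z_{n_j}(G_j)=H(\nu_j)+n_j\,\cE(\nu_j).
\]
The functions $\psi_x$ are bounded above and upper semicontinuous on $\N\cup\{\infty\}$, so $\cE$ is upper semicontinuous. Proposition~\ref{Prop:EntUpper} gives $s\le\Phi(\nu)$.
\end{proof}

\subsection{The Lower Bound}

The trees counted in Proposition~\ref{Prop:EntLower} may have forbidden degrees, or large degrees of unfavourable weight. We repair them by changing a small proportion of their edges.

\begin{prop}\label{Prop:Lower}
For every $\nu\in\m(\cT)$ and every neighbourhood $G$ of $\nu$ we have $\liminf_{n\in\cN}\frac1n\log Z_n(G)\ge\Phi(\nu)$.
\end{prop}

\begin{proof}
We may assume that $\nu\in\cI$ and $\cE(\nu)>-\infty$, so that both $\psi_x(d_x)$ are integrable. Let $\delta>0$ be small. The constants $C_1,C_2$ below depend only on $\nu$ and the weights.

Call the colour $x$ \emph{condensed} if $\nu(d_x=\infty)>0$. In that case $\psi_x(\infty)$ is finite, and we choose an integer $k_x\ge1/\delta$ with $|\psi_x(k_x)-\psi_x(\infty)|<\delta$. Let $K$ be an integer exceeding these $k_x^2$. We treat a vertex of colour $x$ and degree $d$ in one of three ways, and define $\chi_x(d)$ accordingly.
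\begin{enumerate}[(1)]
\item If $d\le K$ and $w^x_d>0$, keep the vertex. Put $\chi_x(d)=\psi_x(d)$.
\item If $d>K$ and $x$ is condensed, write $d=q(k_x-1)+r$ with $0\le r<k_x-1$. Replace the vertex by $q$ vertices of colour $x$ and degree $k_x$, together with a fragment from Lemma~\ref{Lem:Fragment} that has $q$ stubs of the opposite colour followed by $r$ stubs of colour $x$. Each of the $q$ vertices receives $k_x-1$ consecutive old edges and is joined to the fragment. The last $r$ old edges go directly to the fragment. Put $\chi_x(d)=\psi_x(k_x)$.
\item In all other cases, replace the vertex by a fragment with $d$ stubs of colour $x$. Put $\chi_x(d)=0$.
\end{enumerate}
The cyclic order of the old edges is always preserved. In case (2) we have
\begin{equation}\label{Eq:qr}
|qk_x-d|\le q+r\le3d/k_x\le3\delta d .
\end{equation}

By dominated convergence we can take $K$ so large that the following holds for $\nu'=\nu$: we have $\int\sum_x\chi_x(d_x)\dd\nu'>\cE(\nu)-3\delta$, and each end of the root falls under case (3) with $\nu'$-probability less than $\delta$. These are strict inequalities for integrals of local functions. So they hold for all $\nu'$ in a neighbourhood $G'$ of $\nu$, which we may take as small as we like.

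Let $T\in\NC(m)$ with $L(T)\in G'$, and let $T'$ be the tree obtained by treating all its vertices. By \eqref{Eq:qr} the fragments used have at most $8\delta m$ stubs in total. Consequently $T'$ has at most $C_1\delta m$ new edges, and $a,b$ have changed on at most $C_1\delta m$ old edges. Also, by Lemma~\ref{Lem:Fragment} and \eqref{Eq:qr},
\[
\log W(T')\ge m\big(\cE(\nu)-C_2\delta\big).
\]
Contracting the new edges recovers $T$. So for any $n\geq|T'|$, at most $\sum_{j\le C_1\delta n}\binom nj\le e^{n\eta(C_1\delta)}$ trees $T\in\NC(m)$ give the same $T'$.

It remains to adjust the size. Given a large $n\in\cN$, take $m=\lfloor n/(1+2C_1\delta)\rfloor$. Then $n'=n-|T'|-n_0$ is of order $\delta n$, and it belongs to $\cN$ by Lemma~\ref{Lem:Pad}. Consider all trees $T'*T_0$ with $T_0\in\NC(n')$. Their total weight is $W(X)W(T')Z_{n'}$, where $Z_{n'}\ge e^{-Cn'}$, and each of them determines $T'$. By Lemma~\ref{Lem:Perturb} their empirical measures lie in $G$ if $\delta$ and $G'$ are small enough.

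Summing over $T$ and applying Proposition~\ref{Prop:EntLower} to $G'$, we obtain
\[
\liminf_{n\in\cN}\frac1n\log Z_n(G)\ge h(\nu)+\cE(\nu)-O(\delta)-\eta(C_1\delta).
\]
Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(a)]
By the two propositions,
\[
\inf_G\liminf_{n\in\cN}\frac1n\log Z_n(G)=\inf_G\limsup_{n\in\cN}\frac1n\log Z_n(G)=\Phi(\nu)
\]
for every $\nu$. In particular $\Phi$ is upper semicontinuous. Since $\m(\cT)$ is compact, these local estimates give the lower bound for all open sets and, by a finite covering, the upper bound for all closed sets; compare \cite[Theorem 4.1.11]{DZ}. Applied to the whole space they give $\frac1n\log Z_n\to\max\Phi$. This maximum is finite by Lemma~\ref{Lem:Pad} and because $\Phi$ is bounded above. Dividing by $Z_n$ yields the LDP. The rate function is convex since $\cI$ is convex and $h,\cE$ are affine.
\end{proof}

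\subsection{Superexponential Weights}\label{Sec:Super}

Suppose now that $\psi_\bullet(\infty)=\infty$ and $\psi_\circ(\infty)<\infty$; the opposite case is symmetric. Let $l=\min\{d\colon w^\circ_d>0\}$. For $d\in\N\cup\{\infty\}$ let $Y_d$ be the tree with a black vertex of degree $d$, whose neighbours have degree $l$, and whose other vertices are leaves. The tree $Y_\infty$ has $l$ rootings, which $b$ permutes cyclically. We let $\nu^*$ be the uniform measure on them.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(b)]
Finite trees have leaves, so $l>1$ implies $w^\bullet_1>0$. Thus in all cases $|Y_d|=ld$ and $W(Y_d)\ge e^{-Cd}w^\bullet_d$. Glue copies of $Y_d$ by \eqref{Eq:Glue}, and complete the size with a tree of bounded size by Lemma~\ref{Lem:Pad}. As $\psi_\bullet(d)$ can be arbitrarily large, this shows that
\begin{equation}\label{Eq:Zinf}
\tfrac1n\log Z_n\to\infty\quad\text{along }\cN .
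\end{equation}

Let $G$ be an open neighbourhood of $\nu^*$. We must show that $\frac1n\log\P_n(L_n\notin G)\to-\infty$. We claim that there are $\epsilon>0$ and $K$ such that every large tree $T$ with $W(T)>0$ and $L(T)\notin G$ satisfies
\begin{equation}\label{Eq:Gap}
L(T)(d_\bullet>K)\le1/l-\epsilon .
\end{equation}
If not, compactness gives $\nu\in\cI\setminus G$ with $d_\circ\ge l$ almost surely and $\nu(d_\bullet=\infty)\ge1/l$. Then \eqref{Eq:Euler} forces $d_\circ=l$ and $d_\bullet\in\{1,\infty\}$ almost surely. By Lemma~\ref{Lem:Structure} the tree is $Y_\infty$, so $\nu=\nu^*$, a contradiction. Increasing $K$ preserves \eqref{Eq:Gap}, so we may assume that $K\ge2n_0/\epsilon$.

Let $T\in\NC(n)$ be such a tree, and let $d_1,\ldots,d_p$ be its black degrees exceeding $K$. Then $p\le n/K$ and $W(T)\le e^{C'n}\prod_iw^\bullet_{d_i}$, with $C'$ independent of $T$ and $n$. By \eqref{Eq:Gap} the tree $Y_{d_1}*\cdots*Y_{d_p}$ has at most $(1-\epsilon/2)n$ edges. Gluing it to every tree of the complementary size gives
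\[
Z_n\ge e^{-C''n}\,Z_{n'}\prod_iw^\bullet_{d_i}
\]
for some $n'\in\cN$ with $n'\ge\epsilon n/3$. (If $p=0$, take $n'=n$.) Hence $\P_n(T)\le e^{(C'+C'')n}/Z_{n'}$. There are at most $4^n$ trees, so \eqref{Eq:Zinf} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(c)]
For $n\ge2$ the weight $w^x_n$ does not affect $Z_m$ for $m<n$. It enters $Z_n$ only through the star whose centre has colour $x$. Start with all weights equal to $1$. Successively raise $w^\bullet_n$ for even $n$, and $w^\circ_n$ for odd $n$, until it exceeds $n^n$ and the corresponding star has $\P_n$-probability at least $1-e^{-n^2}$.

Consider the Dirac mass at the infinite star with black centre. The upper bound along even $n$ would force the rate function to vanish there. The lower bound along odd $n$ would force it to be infinite there.
\end{proof}

\section{Large Deviations for the Block Sizes}\label{Sec:Blocks}

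Assume that both $\psi_x(\infty)<\infty$. Let $\cB$ be the set of non-negative sequences $\beta$ with $\sum_kk\beta_k\le1$, and put $|\beta|=\sum_k\beta_k$. The set $\cB$ is compact for coordinatewise convergence, which on $\cB$ agrees with convergence in $\ell^1$. Define
\[
\cH(\beta)=\sum_k\beta_k\log\frac{|\beta|}{\beta_k},\qquad
\Psi_x(\beta)=\cH(\beta)+\sum_k\beta_k\log w^x_k+\Big(1-\sum_kk\beta_k\Big)\psi_x(\infty).
\]
The constraint on $\cB$ makes the tails of the first series uniformly small, so $\cH$ is continuous.

For $\nu\in\m(\cT)$ put $\beta^x_k(\nu)=\nu(d_x=k)/k$. Then $n\beta^\bullet_k(L_n)$ and $n\beta^\circ_k(L_n)$ count the blocks of size $k$ in $\pi$ and in $\Kr(\pi)$.

\begin{thm}\label{Thm:Joint}
The pairs $(\beta^\bullet(L_n),\beta^\circ(L_n))$ satisfy an LDP in $\cB^2$. The good rate function at $(\beta,\beta')$ is $\Phi^*-\Psi_\bullet(\beta)-\Psi_\circ(\beta')$ if $|\beta|+|\beta'|=1$, and $+\infty$ otherwise. In particular
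\begin{equation}\label{Eq:Pressure}
\Phi^*=\max\big\{\Psi_\bullet(\beta)+\Psi_\circ(\beta')\colon\beta,\beta'\in\cB,\ |\beta|+|\beta'|=1\big\}.
\end{equation}
\end{thm}

\begin{proof}
The map $\nu\mapsto(\beta^\bullet,\beta^\circ)$ is continuous, the Euler relation reads $|\beta^\bullet|+|\beta^\circ|=1$, and $\cE(\nu)$ depends only on this pair. By the contraction principle \cite[Theorem 4.2.1]{DZ} it suffices to show that, for $|\beta|+|\beta'|=1$,
\begin{equation}\label{Eq:MaxEnt}
\sup\{h(\nu)\colon\nu\in\cI,\ \beta^\bullet(\nu)=\beta,\ \beta^\circ(\nu)=\beta'\}=\cH(\beta)+\cH(\beta').
\end{equation}
By Theorem~\ref{Thm:Main}(a) with unit weights, the left-hand side is the exponential growth rate of the number of partitions whose pair lies in a shrinking neighbourhood of $(\beta,\beta')$. We compute this rate directly.

Call non-negative integer sequences $(r_k),(s_k)$, with sums $r$ and $s$, a \emph{type} if $\sum_kkr_k=\sum_kks_k=n$ and $r+s=n+1$. \textsc{Goulden--Jackson} \cite{GJ} showed that the number of $\pi\in\NC(n)$ with $r_k$ blocks of size $k$, and with $s_k$ blocks of size $k$ in $\Kr(\pi)$, is then
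\[
n\,\frac{(r-1)!\,(s-1)!}{\prod_kr_k!\,\prod_ks_k!}.
\]
Only $O(\sqrt n)$ of the $r_k,s_k$ are non-zero. So by Stirling's formula this number is $\exp\{n\cH((r_k/n))+n\cH((s_k/n))+o(n)\}$, uniformly in the type. There are $e^{o(n)}$ types and $\cH$ is continuous. Hence \eqref{Eq:MaxEnt} follows once we know that $(\beta,\beta')$ is a limit of normalised types.

To see this, start with $\lfloor N\beta_k\rfloor$ black and $\lfloor N\beta'_k\rfloor$ white vertices of each degree $k$. Their number is $N-u$ with $0\le u=o(N)$. Add $u$ leaves of each colour and put $n=N+u+1$. There are now $n-1$ vertices, and the degrees of each colour sum to at most $n-1$. One more vertex of each colour, of suitable degree, completes a type. After division by $n$ it converges to $(\beta,\beta')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Blocks}]
Here $\Psi_\circ=\cH$. Among laws on $\N$ with bounded mean the geometric law has the largest entropy, so the maximum of $\cH(\beta')$ subject to $|\beta'|=1-t$ is $\eta(t)$. Hence $\beta^\bullet(L_n)$ satisfies an LDP with rate function
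\[
J_1(\beta)=\Phi^*-\eta(|\beta|)-\Psi_\bullet(\beta).
\]
Let $\Sigma=\{k\colon w^\bullet_k>0\}$. The measure $\lambda_n$ is the normalisation of $\beta^\bullet(L_n)$ and lies in the closed set $\m(\Sigma)$. On this set $J(\mu)=\min\{J_1(t\mu)\colon t\geq0,\ t\mu\in\cB\}$. This is lower semicontinuous, because $J_1$ is and $t$ ranges over a bounded set.

If $F\subseteq\m(\Sigma)$ is closed, then so is $\{t\mu\in\cB\colon\mu\in F,\ t\ge0\}$. This gives the upper bound.

Let $G$ be open and $\mu\in G\cap\m(\Sigma)$. Normalisation is continuous away from $0$, so $\liminf\frac1n\log\P_n(\lambda_n\in G)\ge-J_1(t\mu)$ whenever $t>0$ and $t\mu\in\cB$. For $t=0$ we may assume that $J_1(0)<\infty$, that is, $\psi_\bullet(\infty)$ is finite. Choose a finitely supported $\mu'\in G\cap\m(\Sigma)$. Then $J_1(t\mu')\to J_1(0)$ as $t\downarrow0$, which gives the lower bound in this case too.

For the last assertion choose $w^\bullet$ recursively so that $\P_n(\lambda_n=\delta_n)\ge1-e^{-n^2}$. Every $\mu\in\m(\N)$ then has a neighbourhood of superexponentially small probability. A rate function would be identically infinite, contradicting the upper bound for the whole space.
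\end{proof}

\section{A Formula for the Maximum of the Support}\label{Sec:Edge}

Write $\rho_\mu$ for the maximum of the support of a compactly supported probability measure $\mu$. \textsc{Ortmann} \cite{Ortmann} expressed $\rho_\mu$ by an entropy formula when the free cumulants of $\mu$ are non-negative. \textsc{Kortchemski--Marzouk} \cite{KM} solved that variational problem. For cumulants of arbitrary sign, an analytic characterisation is contained in \textsc{Belius--Concetti--Genovese} \cite{BCG}. Weighting the Kreweras complement extends the entropy formula to free multiplicative convolutions.

\begin{cor}
Let $\mu$ and $\mu'\ne\delta_0$ be compactly supported probability measures on $[0,\infty)$. Suppose that $\mu$ is not a point mass and has non-negative free cumulants. Let $w^\bullet_k$ be the $k$th free cumulant of $\mu$, and $w^\circ_k$ the $k$th moment of $\mu'$. Then
\[
\log\rho_{\mu\boxtimes\mu'}=\max\big\{\Psi_\bullet(\beta)+\Psi_\circ(\beta')\colon\beta,\beta'\in\cB,\ |\beta|+|\beta'|=1\big\}.
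\]
\end{cor}

\begin{proof}
Both sequences are exponentially bounded, $w^\bullet_1w^\bullet_2>0$, and all $w^\circ_k$ are positive. So our assumptions hold, with $\cN=\N$. The $n$th moment of $\mu\boxtimes\mu'$ is $Z_n$ \cite[Theorem 14.4]{NS}, and its $n$th root converges to $\rho_{\mu\boxtimes\mu'}$. Now apply \eqref{Eq:Pressure}.
\end{proof}

The setting of \cite{Ortmann} corresponds to $\mu'=\delta_1$.

\section{Examples}

\begin{ex}\label{Ex:Uniform}
For the uniform law we have $\Phi^*=\log4$, and Theorem~\ref{Thm:Blocks} asks us to maximise the concave function $\eta(t)+tH(\mu)$ over $0\le t\le1/m$, where $m=m_1(\mu)$. For finite $m$ its unconstrained maximum is at $t=1/(1+e^{-H(\mu)})$. Therefore
\[
J(\mu)=\begin{cases}
\log4-\log\big(1+e^{H(\mu)}\big)&\text{if }m\le1+e^{-H(\mu)},\\
\log4-\eta(1/m)-H(\mu)/m&\text{if }1+e^{-H(\mu)}<m<\infty,\\
\log4&\text{if }m=\infty.
\end{cases}
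\]
The first theorem of \cite{Ortmann}, in its arXiv version, uses the middle expression for all $\mu$. That function is not lower semicontinuous, and has to be replaced by $J$. For instance it equals $\log4$ at $\delta_1$, whereas $J(\delta_1)=\log2$. The smaller cost is achieved by the $\binom n{\lfloor n/2\rfloor}$ partitions made of one block of size $\lfloor n/2\rfloor$ and singletons. Note also that $J$ is bounded, so it is not a good rate function on $\m(\N)$.
\end{ex}

\begin{ex}
The factor $1/2$ in \eqref{Eq:h} is visible in a simple case. Attach one leaf to each vertex of a bi-infinite path, on the left or the right according to independent fair coins, and root the tree invariantly. On average $c$ passes one vertex of the path per step, so Abramov's formula gives $\hks=\log2$. A stretch with $n$ edges involves only $n/2$ coins, in agreement with $h=\frac12\log2$.
\end{ex}

\begin{ex}
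Let $(p_k)_{k\ge0}$ be any offspring law with $p_0>0$ and $p_0+p_1<1$. Condition the Galton--Watson tree to have $n$ vertices, attach an extra leaf to its root, and choose one of the two proper colourings at random. Up to the choice of root, the result has law $\P_n$ with $w^\bullet_d=w^\circ_d=p_{d-1}$, biased by the number of leaves. This number lies between $2$ and $n+1$, so the bias does not affect large deviations. Theorem~\ref{Thm:Main}(a) therefore gives the LDP for the local empirical measure of the tree. This is a single-type, unrooted counterpart of the process level theorem of \cite{DMS}, with no assumption of criticality, bounded offspring or finite moments.
\end{ex}

\end{document}
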